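\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\A{\mathbb{A}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\fa{\mathfrak{a}}
\def\cC{\mathcal{C}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\fsl{\mathfrak{sl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Perm}{Perm}
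\DeclareMathOperator{\ad}{ad}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Sandpile groups of supersingular isogeny graphs\\ as the characteristic varies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munier and Shnidman asked how the sandpile group of a supersingular isogeny graph is distributed when the isogeny degree is fixed and the characteristic grows. We find the local law for the graphs of supersingular Drinfeld $\F_r[t]$-modules. The components of the sandpile group at non-Eisenstein maximal ideals of the Hecke algebra are finite complete intersection rings. As $r$ and the degree of the characteristic grow, in any manner, these rings form a Poisson process in which $R$ has intensity an explicit multiple of $1/(\#R\,\#\Aut R)$. We compute each moment over a fixed large constant field, with a power saving. It follows that the law governing random regular graphs fails for these Ramanujan graphs. For supersingular elliptic curves, we show that the $2$-Sylow subgroup has no limiting distribution.
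\end{abstract}

\maketitle

\section{Introduction}

The Jacobian, or sandpile group, $J(X)$ of a finite connected graph $X$ is the torsion subgroup of the cokernel of its Laplacian. It plays the role of a class group, so one expects laws of Cohen--Lenstra type for its Sylow subgroups as $X$ grows. Wood \cite{Wood17} proved such a law for Erd\H{o}s--R\'enyi graphs, and M\'esz\'aros \cite{Mes} did so for random regular graphs.

Much less is known for the Ramanujan graphs of number theory. Let $J_{p,q}$ be the Jacobian of the graph of $q$-isogenies between supersingular elliptic curves in characteristic $p$. Munier and Shnidman \cite{MS} determined the distribution of $J_{p,q}[\ell^\infty]$ for fixed $p$ and almost all $\ell$, as $q\to\infty$. In that family the vertex set never changes. They asked about the opposite limit, where $q$ is fixed and the graphs grow, and left open even what the answer should be \cite[\S1.3]{MS}.

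We study this question over $F=\F_r(t)$. Let $\p$ and $\q$ be distinct monic irreducible polynomials in $\F_r[t]$, with $n=\deg\p$ even, and put $|\q|=r^{\deg\q}$. There are $(r^n-1)/(r^2-1)$ supersingular Drinfeld modules of rank two in characteristic $\p$, each with automorphism group $\F_r^\times$ \cite{Gek91}. They are the vertices of a connected undirected $(|\q|+1)$-regular Ramanujan graph $X_{\p,\q}$, whose edges are the isogenies with kernel $\F_r[t]/\q$. Write $J_{\p,\q}=J(X_{\p,\q})$. Throughout, $\P$ and $\E$ refer to a uniformly random choice of $\p$ of degree $n$. We never average over $\q$.

\subsection{Results}
Let $M$ be the group of degree zero divisors on the vertex set. The adjacency operators $T_\fa$, for primes $\fa\neq\p$, generate the Hecke algebra $\T\subset\End(M)$. The Laplacian of $X_{\p,\fa}$ is $L_\fa=|\fa|+1-T_\fa$. A maximal ideal of $\T$ is \emph{Eisenstein} if it contains every $L_\fa$. Call a prime $\ell$ \emph{good} if $\ell\nmid r^3-r$; in particular $\ell\ge5$. A good prime lies below an Eisenstein ideal only if it divides the number of vertices \cite{Pal}.

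When $\p$ varies, the ring $\T$ is itself random. Our first theorem gives the joint moments of $\T$ and $T_\q$, over a fixed constant field. All rings below are commutative. Let $\Sur^*(\T,R)$ be the set of ring surjections $\T\to R$ whose kernel lies in no Eisenstein maximal ideal.

\begin{theorem}\label{thm:moments}
Let $R$ be a finite ring with $s$ local factors. There are $C,\varepsilon>0$, depending only on $R$, with the following property. Let $r>C$ be a prime power with $\gcd(r,\#\SL_2(R))=\gcd(r^2-1,\#R)=1$. Let $n>C$ be even, let $\deg\q\le\sqrt n$, and let $a\in R$. Then
\[
\E\,\#\{\pi\in\Sur^*(\T,R):\pi(T_\q)=a\}
=\frac{2^s\,\#R}{\#R^\times}\cdot
\frac{\#\{g\in\GL_2(R):\det g=|\q|,\ \tr g=a\}}{\#\SL_2(R)}+O_R(r^{-\varepsilon n}).
\]
\end{theorem}

For instance, for such a fixed $r$, the average number of non-Eisenstein systems of Hecke eigenvalues in $\F_\ell$ tends to $2\ell/(\ell-1)$ as $n\to\infty$.

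To pass from moments to a distribution, fix a finite set $S$ of primes and a sequence of triples $(r,n,\q)$ such that
\begin{equation}\label{eq:limit}
\operatorname{char}\F_r\to\infty,\qquad n\to\infty,\qquad \deg\q\le\sqrt n,\qquad
\ell\nmid(r^3-r)(|\q|-1)\ \text{ for }\ell\in S.
\end{equation}
No relation between $r$ and $n$ is required. Thus we may hold the degree of the graph fixed, send $n\to\infty$, and only afterwards let $r$ grow. The condition on $|\q|$ corresponds to the condition $q\not\equiv1\pmod\ell$ in \cite[Theorem 2]{MS}.

The group $J_{\p,\q}$ is the direct sum of its completions at the maximal ideals $\m$ of $\T$. If $\m$ is non-Eisenstein and lies above $S$, this component is isomorphic to the ring $\T_\m/(L_\q)$ (Proposition \ref{prop:free}). For a finite local ring $R$ with residue characteristic in $S$, let $N_R$ be the number of such $\m$ with $\T_\m/(L_\q)\simeq R$. If the residue field of $R$ has $\lambda$ elements, put $\eta(\lambda)=\prod_{i\ge1}(1-\lambda^{-i})$ and
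\[
\mu(R)=\begin{cases}
\dfrac{2\lambda^2}{(\lambda-1)^2}\cdot\dfrac{\eta(\lambda)}{\#R\,\#\Aut(R)}&\text{if $R$ is a complete intersection,}\\[2mm]
0&\text{otherwise.}\end{cases}
\]
Here $\Aut(R)$ is the group of ring automorphisms. The following is our main result.

\begin{theorem}\label{thm:law}
Along any sequence \eqref{eq:limit}, the $N_R$ converge jointly to independent Poisson variables $N_R^\infty$ with means $\mu(R)$. Moreover, fix $y$, and consider the sum of the components of $J_{\p,\q}$ at the non-Eisenstein $\m$ above $S$ with $\#(\T/\m)\le y$. This group converges in total variation to $\bigoplus_R R^{\oplus N_R^\infty}$, where $R$ runs over the rings above whose residue field has at most $y$ elements.
\end{theorem}

So there is a Cohen--Lenstra law in this family, but the objects weighted by their automorphisms are rings. The total mass of $\mu$ is finite. Letting $y\to\infty$, we obtain consequences for the whole Jacobian.

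\begin{theorem}\label{thm:cyclic}
Put $\kappa_\ell=\prod_{j\ge1}(1-\ell^{-j})^{2j}$. Along any sequence \eqref{eq:limit},
\[
\limsup\P(J_{\p,\q}\text{ is cyclic})\le\prod_{\ell\in S}\left(1+\frac{2\ell^2\eta(\ell)}{(\ell-1)^3}\right)\kappa_\ell .
\]
For each $\ell\in S$ we have $\limsup\P(J_{\p,\q}[\ell]=0)\le\kappa_\ell$ and $\E\,\#J_{\p,\q}[\ell]\to\infty$. For every finite abelian $\ell$-group, the probability that it is a direct summand of $J_{\p,\q}$ has positive lower limit.
\end{theorem}

Under the law of Wood and M\'esz\'aros, $J[\ell]$ has average size $2$ and vanishes with probability $\prod_{j\geq1}(1-\ell^{1-2j})>\kappa_\ell$. That law therefore fails here.

For elliptic curves we can answer the question of \cite{MS} when $\ell=2$.

\begin{theorem}\label{thm:two}
Let $p\equiv1\pmod{12}$ be prime, and let $h$ be the class number of $\Q(\sqrt{-p})$. The $2$-rank of $J_{p,q}$ is at least $h/2-1$ if $q$ is inert in this field, and at least $h/4-1$ if $q=2$. Hence for no fixed $q$ does $J_{p,q}[2^\infty]$ converge in distribution to a random finite group as $p\to\infty$.
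\end{theorem}

\subsection{Proofs}
The method of \cite{MS} is to vary a Frobenius element in one Galois representation. We have to count the representations themselves. We first show that $\Sur^*(\T,R)$ classifies representations into $\GL_2(R)$ with geometric image $\SL_2(R)$ and prescribed behavior at $\p$ and $\infty$. This uses the Langlands correspondence, de Jong's method for deformation rings \cite{dJ}, and a large image argument in the spirit of Ribet \cite{Rib97}.

These representations are points of a twisted Hurwitz space. Counting such points by topology goes back to Ellenberg, Venkatesh and Westerland \cite{EVW}, and we use their lifting invariant \cite{Wood21} as in \cite{LWZB}. The deep topological input is the stable homology theorem of Landesman and Levy \cite{LL}. The closest earlier count is that of Ellenberg and Shusterman \cite{ES}, for regular Galois extensions of $\F_r(t)$ of prime conductor that split at $\infty$. From them we take the use of exterior powers to detect irreducibility, and the idea of absorbing a sign twist into a rack. Our extensions are not regular and may ramify at $\infty$, and we must also prescribe Frobenius at a single place $\q$. To do so, we let the roots of $\q$ move as further points of the configuration, and then pin them down with multiplicative characters.

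Theorem \ref{thm:law} follows by an inclusion--exclusion over ring extensions, modeled on the work of Sawin and Wood \cite{SW}, and a mass formula. Theorem \ref{thm:two} is elementary. It is related to the large mod $2$ multiplicities of eigenvalues of $T_2$ found by Kedlaya and Medvedovsky \cite{KM}.

\subsection{Remarks and further directions}
Theorem \ref{thm:law} is local, in the sense that it concerns primes of $\T$ of bounded norm. We expect that ideals of large norm above $\ell$ rarely contribute, so that $y=\infty$ is allowed, but we have not proved this. That is why Theorem \ref{thm:cyclic} gives inequalities. The limit in $r$ is needed only because the conditions on $r$ in Theorem \ref{thm:moments} depend on $R$.

Over $\Q$, the question remains open for odd $\ell$, as does the cyclicity conjecture of \cite{MS}. For heuristics and data on mod $\ell$ eigenforms of varying level, see \cite{Lip,MW}. We expect a law of the same shape as Theorem \ref{thm:law}, with a different elementary factor in front.

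\section{Jacobians of Drinfeld isogeny graphs}

We base fundamental groups at the tangential point at $\infty$ given by Puiseux series in $1/t$. Let $\sigma$ act on such series by raising their coefficients to the $r$-th power, and let $\tau$ generate tame inertia at $\infty$, so that $\sigma\tau\sigma^{-1}=\tau^r$. The tame fundamental group of $\A^1_{\F_r}\setminus\{\p=0\}$ is $\Pi\rtimes\overline{\langle\sigma\rangle}$, where $\Pi$ is the geometric group. By \cite[XIII]{SGA1}, $\Pi$ is topologically generated by inertia generators $\gamma_1,\dots,\gamma_n$ at the roots of $\p$, with $\gamma_1\cdots\gamma_n\tau=1$, and its maximal prime-to-$r$ quotient is free on the $\gamma_i$. Let $\chi$ be the cyclotomic character, and put
\[
\Phi=\begin{pmatrix}r&0\\0&1\end{pmatrix},\qquad u(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad U=\{u(a):a\in R\}.
\]
The coefficient ring $R$ will be $\overline\Q_\ell$ with $\ell$ good, or a finite product of complete Noetherian local rings with finite residue fields of good characteristic.

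\begin{definition}
A continuous representation $\rho$ of this tame fundamental group in $\GL_2(R)$ is \emph{admissible} if $\det\rho=\chi$, each $\rho(\gamma_i)$ is conjugate to $u(1)$, and the restriction of $\rho$ to the decomposition group at $\infty$ is conjugate to $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$.
\end{definition}

As $r-1$ is a unit, the last condition says that $\rho(\sigma)=\Phi$ and $\rho(\tau)\in U$ in some basis.

Let $J_0(\p)$ be the Jacobian of the Drinfeld modular curve of level $\p$, let $V_\ell$ be its integral Tate module, and let $\mathcal H$ be the lattice of cuspidal harmonic cochains of level $\p$. We use three known facts; see also \cite{PW} for background.
\begin{enumerate}
\item[(a)] The reduction of $J_0(\p)$ at $\p$ is toric with character group $M$. Its reduction at $\infty$ is split toric with character group $\mathcal H$. Both identifications respect Hecke operators \cite{Gek86,GR}.
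\item[(b)] The first Fourier coefficient identifies $\Hom(\mathcal H,\Z_\ell)$ with $\T[U_\p]\otimes\Z_\ell$, for $\ell\nmid r$ \cite[Theorem 3.17]{Gek95}.
\item[(c)] The ring $\T$ is reduced, and $V_\ell\otimes\overline\Q_\ell=\bigoplus_f\rho_f$, summed over the homomorphisms $f\colon\T\to\overline\Q_\ell$. Here $\tr\rho_f(\Frob_\fa)=f(T_\fa)$, and $\rho_f$ is pure and ramified at $\infty$. The eigenvalue $\pm1$ of $U_\p$ is that of $\Frob_\p$ on the inertia coinvariants. The $\rho_f$ are exactly the irreducible admissible representations over $\overline\Q_\ell$ \cite{Dri,Laf}.
\end{enumerate}
In the last assertion, purity forces an irreducible admissible representation to ramify at $\infty$. The corresponding automorphic representation is then Steinberg at $\infty$, with finite conductor $\p$.

\begin{proposition}\label{prop:free}
Let $\m\subset\T$ be a non-Eisenstein maximal ideal above a good prime $\ell$. There is an admissible, residually absolutely irreducible representation $\rho_\m$ over $\T_\m$ with $\tr\rho_\m(\Frob_\fa)=T_\fa$. Moreover $M_\m\simeq\T_\m$ and $(J_{\p,\q})_\m\simeq\T_\m/(L_\q)$.
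\end{proposition}

\begin{proof}
Let $\bar\rho$ be the semisimple residual representation at $\m$. If it were unramified at $\p$, it would be trivial on $\Pi$. Then $\Frob_\fa$ would act as $\sigma^{\deg\fa}$, with trace $|\fa|+1$, and $\m$ would be Eisenstein. So each $\bar\rho(\gamma_i)$ is a nontrivial unipotent, and semisimplicity makes $\bar\rho$ absolutely irreducible. By \cite{Car}, the $\rho_f$ belonging to $\m$ come from one representation $\rho_\m$ over $\T_\m$.

Identities in $\T_\m$ can be checked on the $\rho_f$. Thus $\rho_\m(\gamma_i)$ has characteristic polynomial $(x-1)^2$. It has a cyclic vector, so it is conjugate to $u(1)$. Likewise $\rho_\m(\sigma)=\Phi$ in some basis, and $\rho_\m(\tau)\in U$ in that basis. So $\rho_\m$ is admissible. Its inertia coinvariants at $\p$ are free of rank one, and $\Frob_\p$ acts on them by a square root of $1$ in the local ring $\T_\m$. By (c), $U_\p$ acts on $(V_\ell)_\m$ by a constant sign.

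By Nakayama's lemma the image of $\rho_\m$ spans $M_2(\T_\m)$. The Galois action on $(V_\ell)_\m$ factors through this algebra, since it does after inverting $\ell$. Hence $(V_\ell)_\m\simeq\rho_\m\otimes_{\T_\m}N$ for a module $N$, which is isomorphic to the $r$-eigenspace of $\sigma$. By (a), that eigenspace is $\Hom(\mathcal H,\Z_\ell(1))_\m$, so $N\simeq\T_\m$ by (b). Again by (a), $M_\m$ is a quotient of the inertia coinvariants of $(V_\ell)_\m$ at $\p$. It is therefore cyclic, and being faithful it is free.

Finally, $J_{\p,\q}=M/L_\q\Div$, where $\Div$ is the group of all divisors. The module $L_\q\Div/L_\q M$ is a quotient of $\Div/M$, so every $L_\fa$ kills it. It thus vanishes at $\m$.
\end{proof}

\section{Finite quotients of the Hecke algebra}

In this section and the next, $R$ is a finite ring with $s$ local factors, and $\gcd(r,\#\SL_2(R))=\gcd(r^2-1,\#R)=1$. All its residue characteristics are then good.

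\begin{lemma}\label{lem:image}
Let $\rho$ be admissible over $R$, and absolutely irreducible modulo each maximal ideal. If its traces generate $R$, then $\rho(\Pi)=\SL_2(R)$.
\end{lemma}

\begin{proof}
Assume $\rho(\sigma)=\Phi$. Put $H=\rho(\Pi)$, so that the full image is $\Gamma=H\langle\Phi\rangle$.

Suppose first that $R=k$ is a field, of characteristic $\ell$. The normal subgroup $H$ acts semisimply and is generated by nontrivial unipotents, so it is absolutely irreducible. As $\ell\geq5$, Dickson's theorem shows that $H$ is conjugate over $\bar k$ to $\SL_2(k')$, for a finite field $k'$. The normalizer of this group is $\bar k^\times\GL_2(k')$. Since $\tr\Phi=r+1\in\F_\ell^\times$, the corresponding conjugate of $\Phi$ lies in $\GL_2(k')$. The traces of $\Gamma$ therefore generate $k'$, and $k'=k$.

Next let $R$ be local, with maximal ideal $\m$ and residue field $k$. Because $[\fsl_2,\fsl_2]=\fsl_2$, no proper subgroup of $\SL_2(R)$ surjects onto $\SL_2(R/\m^2)$. So assume $\m^2=0$. The $\F_\ell[\SL_2(k)]$-module $\fsl_2(k)$ is simple with endomorphism ring $k$. Hence the kernel of $H\to\SL_2(k)$ is $\fsl_2(k)\otimes_k I$ for a subspace $I\subset\m$.

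If $I\ne\m$, divide $R$ by a hyperplane of $\m$ containing $I$. Then $\dim\m=1$ and $H\simeq\SL_2(k)$. Now $H$ contains a conjugate of $u(1)$, which must have order $\ell$. So $\ell R=0$ and $R=k[x]/(x^2)$. The order of $\Phi$ is then prime to $\ell$, so $\Gamma$ maps isomorphically onto its image $\bar\Gamma\subset\GL_2(k)$. We claim that $H^1(\bar\Gamma,\fsl_2(k))=0$. For $k\neq\F_5$, restrict to $\SL_2(k)$, whose $H^1$ vanishes by \cite[Lemma 2.48]{DDT}. For $k=\F_5$, restrict to the Sylow subgroup $\langle u(1)\rangle$. Its $H^1$ is a line on which $\Phi$ acts by $r^{-2}\ne1$. This proves the claim. Thus $\Gamma$ is conjugate into $\GL_2(k)$, contradicting the hypothesis on traces.

In general, $H$ surjects onto $\SL_2(R_i)$ for each local factor $R_i$. These groups are perfect, so it suffices to show that $H$ surjects onto each product of two of them \cite[Lemma 5.2.2]{Rib76}. Suppose this fails for $R_1,R_2$. The only simple quotient of $\SL_2(R_i)$ is $\PSL_2(k_i)$. By Goursat's lemma, there is a field isomorphism $\iota\colon k_1\to k_2$ such that, after a conjugation, $\iota\bar\rho_1$ and $\bar\rho_2$ agree projectively on $\Pi$. They then agree projectively everywhere, since $\PSL_2(k_2)$ has trivial centralizer in $\mathrm{PGL}_2(k_2)$. So they differ by a character. Comparing traces at the $\gamma_i$ and at $\sigma$, where they are $2$ and $r+1$, shows that this character is trivial. The traces thus lie in a proper subring of $k_1\times k_2$, a contradiction.
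\end{proof}

\begin{lemma}\label{lem:modular}
If $\rho$ is admissible over $R$ and $\rho(\Pi)=\SL_2(R)$, then $T_\fa\mapsto\tr\rho(\Frob_\fa)$ defines a homomorphism $\T\to R$.
\end{lemma}

\begin{proof}
We may assume that $R$ is local, with residue field $k$ of characteristic $\ell$, and that $\rho(\sigma)=\Phi$. Consider the lifts $\varphi$ of $\bar\rho|_\Pi$ with each $\varphi(\gamma_i)$ conjugate to $u(1)$. They factor through the free prime-to-$r$ quotient of $\Pi$, so they form a smooth formal scheme of relative dimension $2n$ over $W(k)$. The map $\varphi\mapsto\varphi(\tau)\in\SL_2$ is formally smooth. Indeed, the cokernel of its differential is dual, under the trace form, to the $\Pi$-invariants of $\fsl_2(k)$, which vanish. So the locus $\mathfrak X$ where $\varphi(\tau)=u(a)$ for some $a$ is smooth of relative dimension $2n-2$, and we may take a translate of $a$ as one of its coordinates.

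The automorphism $\varphi\mapsto\Phi^{-1}\varphi(\sigma\,\cdot\,\sigma^{-1})\Phi$ of $\mathfrak X$ preserves $a$. Its fixed locus is thus cut out by $2n-3$ equations. This locus classifies the admissible lifts of $\bar\rho$ that send $\sigma$ to $\Phi$. Two of these are equivalent exactly when they differ by a diagonal conjugation. We remove this freedom by choosing $\gamma\in\Pi$ with $\bar\rho(\gamma)=u(1)$ and requiring the upper right entry of $\varphi(\gamma)$ to be $1$. So admissible deformations are represented by a quotient $\cR$ of $W(k)[[x_1,\dots,x_{2n-2}]]$ by $2n-2$ elements. As a quotient of the unrestricted deformation ring, $\cR$ is topologically generated over $W(k)$ by traces \cite{Car}.

De Jong's theorem \cite[Theorem 1.2]{dJ} says that a continuous representation of the fundamental group of a smooth curve over $\F_r$ in $\GL_2(k'((x)))$, with $k'$ finite of characteristic $\ell\nmid r$, has finite geometric image. If $\cR/\ell$ had positive dimension, there would be a continuous map $\cR\to k'[[x]]$ with infinite image. The resulting representation would have finite image, since $\Phi$ has finite order in characteristic $\ell$. Its traces would then lie in $k'$, which is impossible. So $\cR/\ell$ is Artinian. The relations together with $\ell$ thus form a regular sequence, and $\cR$ is finite and flat over $\Z_\ell$.

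By (c), each $\overline\Q_\ell$-point of $\cR$ gives some $\rho_f$. A tangent vector at this point gives a cohomology class with coefficients in $\ad^0\rho_f$. The class is trivial on inertia at $\p$ and at $\infty$, because the deformed inertia generators remain conjugate to $u(1)$. Its restriction to $\Pi$ is therefore a Frobenius-invariant element of $H^1(\mathbf P^1_{\overline\F_r},j_*\ad^0\rho_f)$, where $j$ is the inclusion of the punctured line. This group is pure of weight one \cite[3.2.3]{Del}, so the restriction vanishes. Since $(\ad^0\rho_f)^\Pi=0$, the class vanishes too. Hence $\cR$ is reduced.

The ring $\cR$ therefore embeds in $\prod\overline\Q_\ell$, taken over its points. The corresponding $f$ define a homomorphism from $\T$ to this product, and it carries each $T_\fa$ into $\cR$. Compose with $\cR\to R$.
\end{proof}

\begin{proposition}\label{prop:bijection}
The rule $\pi(T_\fa)=\tr\rho(\Frob_\fa)$ is a bijection between $\Sur^*(\T,R)$ and the set of $\GL_2(R)$-conjugacy classes of admissible $\rho$ with $\rho(\Pi)=\SL_2(R)$.
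\end{proposition}

\begin{proof}
Given $\pi$, apply Proposition \ref{prop:free} and Lemma \ref{lem:image}. The class of $\rho$ is determined by its traces \cite{Car}. Given $\rho$, Lemma \ref{lem:modular} supplies $\pi$. It is surjective by Chebotarev's theorem, as every element of $R$ is a trace in $\SL_2(R)$. It is non-Eisenstein because the residual representations are irreducible.
\end{proof}

\section{Proof of Theorem \ref{thm:moments}}

Put $G=\SL_2(R)$. Let $c$ and $c^*$ be the conjugacy classes of $u(1)$ under $G$ and under $\GL_2(R)$. Then $c^*$ is the union of the $2^s$ $G$-classes of the $u(b)$, for $b\in R^\times/R^{\times2}$. These classes are permuted transitively by $\GL_2(R)$, so what we prove for $c$ holds for each of them.

The squares of units generate $R$ additively. Indeed, $4x=(x+1)^2-(x-1)^2$, and every element is a sum of two elements $x$ with $x\pm1\in R^\times$. So $c\cap U$ generates $U$, and $c$ generates the perfect group $G$.

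\subsection{Braid orbits}
Let $\tilde G$ be the quotient of the universal central extension of $G$ by the commutators of lifts of elements of $U$, and let $D=\ker(\tilde G\to G)$. The group $\GL_2(R)$ acts on $\tilde G$. Since $c\cap U$ generates $U$, and the centralizer of $u(1)$ in $G$ is $U$ times the center, $\tilde G$ is the reduced Schur cover of $(G,c)$ in the sense of \cite{Wood21}. Every prime dividing $\#D$ divides $\#R$, because $\SL_2(k)$ has trivial Schur multiplier in characteristic at least $5$.

The preimage $\tilde U$ of $U$ is abelian. With $h=\diag(2,1/2)$, the endomorphism $z\mapsto h(z)z^{-1}$ of $\tilde U$ kills $D$ and induces the automorphism $u(a)\mapsto u(3a)$ of $U$. Its image is a complement to $D$. This gives a splitting $\tilde U=D\times U$, invariant under the upper triangular matrices. By conjugation we obtain a $\GL_2(R)$-equivariant section $v\mapsto\hat v$ on $c^*$, which commutes with powers prime to $\#R$.

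The braid group $B_n$ acts on $c^n$ by the moves $(v,v')\mapsto(v',v'^{-1}vv')$. The Conway--Parker theorem, in the form \cite[Theorems 2.5 and 3.1]{Wood21}, provides $n_0$ such that for $n\ge n_0$ there is a bijection
\begin{equation}\label{eq:CP}
\{(v_i)\in c^n\text{ generating }G\}/B_n\ \xrightarrow{\ \sim\ }\ \tilde G,\qquad (v_i)\mapsto\hat v_1\cdots\hat v_n.
\end{equation}
Let $P_n$ be the pure braid group. The next lemma is a variant of a monodromy theorem of Shusterman \cite{Shu}.

\begin{lemma}\label{lem:monodromy}
If $n>4n_0$, the stabilizer of a generating tuple in $c^n$ surjects onto $B_n/[P_n,P_n]$.
\end{lemma}

\begin{proof}
By \eqref{eq:CP}, we may take the tuple to be $\mathbf v=(\mathbf w,\mathbf w',v,\dots,v)$, where $\mathbf w$ and $\mathbf w'$ are generating tuples of length $n_0$. Let $\Sigma$ be the set of tuples in its orbit whose last $n-1$ entries generate $G$. By \eqref{eq:CP}, two elements of $\Sigma$ with the same first entry differ by a braid on the other strands. For any $v_1,v_2\in c$, the orbit contains a tuple beginning with $v_1,v_2$ whose last $n-2$ entries generate. A full twist on the first two strands changes its first entry to $v_2^{-1}v_1v_2$. So any two elements of $\Sigma$ differ by a braid whose permutation fixes $1$.

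Any strand of $\mathbf v$ can be moved to the front without changing the other entries, and the result lies in $\Sigma$. The stabilizer is therefore transitive on strands. It also contains the half twists among the last $n-2n_0>n/2$ strands, so it surjects onto $S_n$. Finally, it contains a full twist on two strands, and the $S_n$-conjugates of this twist generate $P_n/[P_n,P_n]$.
\end{proof}

\subsection{Vanishing of homology}
Let $\Omega$ be a finite set with an action of a group $\mathcal G$, and let $\partial\colon\Omega\to\mathcal G$ be equivariant for conjugation. The operation $a\triangleright b=\partial(a)^{-1}b$ makes $\Omega$ a \emph{rack}. Its components $\Omega_1,\Omega_2,\dots$ are the orbits of the group generated by $\partial(\Omega)$. The quotient rack $\Omega/\Omega_1$ is the set of orbits of the group generated by $\partial(\Omega_1)$. Braids act on tuples by $(a,b)\mapsto(b,b\triangleright a)$. The tuples that generate $\Omega$ and have $n_i$ entries in $\Omega_i$ define a finite cover of a colored configuration space of $\C$, called the Hurwitz space of $\Omega$.

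\begin{theorem}[Landesman--Levy {\cite[Theorem 1.4.6]{LL}}]\label{thm:LL}
There are constants $I,I'$, depending only on $\#\Omega_1$ and the largest order of an element of $\Omega_1$ acting on $\Omega$, with the following property. If $n_1>Ij+I'$, the map from any component of the Hurwitz space of $\Omega$ to the corresponding component for $\Omega/\Omega_1$ is an isomorphism on $H_j(-,\Q)$.
\end{theorem}

Fix $e\ge1$. Let $\Conf_n$ be the space of monic squarefree polynomials $f$ of degree $n$. Let $\cC$ be the space of tuples $(f,x_0,\dots,x_e)$, where the $x_k$ are distinct points of $\A^1$ with $f(x_k)\ne0$. Let $\Perm$ be the rank $n$ local system on $\cC$ given by the roots of $f$. By a \emph{Kummer system} we mean a tensor product of rank one local systems of finite order, pulled back from $\mathbb G_m$ along the functions $x_k-x_0$.

Let $Z\to\Conf_n(\C)$ be the cover attached to one orbit in \eqref{eq:CP}. Its points are pointed connected $G$-covers of the line. Let $Z^+\to\cC(\C)$ be obtained by also choosing a point of the $G$-cover above each of $x_1,\dots,x_e$. It is connected, since the $G$-covers are. Write the pushforward of the constant sheaf from $Z^+$ as $\C\oplus\cK$.

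\begin{proposition}\label{prop:vanish}
There are $\alpha,n'>0$, depending only on $R$, such that
\[H_j(\cC(\C),\cK\otimes{\textstyle\bigwedge^i}\Perm\otimes\cL)=0\]
whenever $n>n'$, $j\le\alpha n$, $1\le i\le n$, and $\cL$ is a Kummer system.
\end{proposition}

\begin{proof}
Let $m$ be a common multiple of the orders of the factors of $\cL$. Take $\mathcal G=G\times\{\pm1\}\times\Z/m$, and let $\Omega$ be the disjoint union of the following sets:
\[
\begin{array}{ll}
\Omega_+=c,&\partial(v)=(v,1,0),\\
\Omega_-=c\times\{\pm1\},&\partial(v,\pm1)=(v,-1,0),\\
\Omega^{(0)}=\{*\},&\partial(*)=(1,1,1),\\
\Omega^{(k)}=G\times\Z/m\quad(1\le k\le e),\qquad&\partial=(1,1,0).
\end{array}
\]
Omit $\Omega_+$ if $i=n$. The group $G$ acts on $c$ by conjugation, and each factor of $\mathcal G$ acts on the copies of itself by left translation. All other actions are trivial. Elements of $c$ have odd order, so $\partial(\Omega_-)$ generates $G\times\{\pm1\}$. The listed sets are thus the components of $\Omega$. Give them the multiplicities $n-i,i,1,\dots,1$. A tuple then generates $\Omega$ as soon as its $c$-coordinates generate $G$.

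The colored configuration space is the cover $\cC_i\to\cC$ that marks $i$ of the roots of $f$. Let $Y'$ be a component of the Hurwitz space of the rack $G\backslash\Omega$. The coordinates in $c$ and $G$ describe a $G$-cover with a point above each of $x_1,\dots,x_e$. Hence $Y=Z^+\times_\cC Y'$ is a union of components of the Hurwitz space of $\Omega$.

We claim that $Y$ is connected. In $G\backslash\Omega$, the roots of $f$ do not interact with the $x_k$, and pure braids act on the signs by translations. So the monodromy of $Y'\to\cC$ factors through $B_n/[P_n,P_n]\times P_{e+1}$. Place the roots and the $x_k$ in two disjoint discs. The stabilizer of a point of $Z^+$ then contains the product of $P_{e+1}$ with the stabilizer of the underlying tuple in $c^n$. The claim follows from Lemma \ref{lem:monodromy}.

One of $\Omega_+$ and $\Omega_-$ has multiplicity at least $n/2$. Apply Theorem \ref{thm:LL} to that component. Its elements act with order at most $2\,\#G$, so the constants are bounded independently of $e$ and $m$. In either case the quotient map factors through $G\backslash\Omega$. Thus $H_j(Y,\C)\to H_j(Y',\C)$ is injective for $j\le\alpha n$, which means that $H_j(Y',\cK)=0$.

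A crossing of two marked roots changes exactly one sign. So the product of the signs trivializes, on $Y'$, the sign local system $\mathrm{sgn}$ of the marked roots. A loop of $x_k$ around $x_0$ shifts its label in $\Z/m$ by $\pm1$, so $\cL$ is trivial on $Y'$ as well. By transfer, $H_j(\cC_i,\cK\otimes\mathrm{sgn}\otimes\cL)=0$. The pushforward of $\mathrm{sgn}$ to $\cC$ is $\bigwedge^i\Perm$, which gives the result.
\end{proof}

\subsection{Counting points}
As $\#G$ is prime to $r$, there is a finite \'etale cover of $\Conf_n$ over $W(\F_r)$ that classifies connected $G$-covers of $\A^1\setminus\{f=0\}$, pointed at the tangential base point, with inertia generators in $c^*$ at the roots of $f$. This follows from \cite[XIII]{SGA1}. Pointed connected covers have no automorphisms, so there is a universal cover. Ordered configuration space has a smooth compactification over $\Z$ with relative normal crossings boundary. Consequently, its finite \'etale covers over $W(\overline\F_r)$ have the same cohomology on the geometric special and generic fibers, compatibly with finite group actions; see \cite[Lemma 7.6 and Proposition 7.7]{EVW}. Thus \eqref{eq:CP} and Proposition \ref{prop:vanish} apply over $\overline\F_r$, with $\overline\Q_\ell$-coefficients and Kummer systems of order prime to $r$.

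Twist the special fiber and its universal cover by $\Phi$, and call the result $\Hur$. Viewing a geometric point as a surjection $\varphi$ onto $G$, the twisted Galois action is generated by
\begin{equation}\label{eq:frob}
\varphi\mapsto\Phi^{-1}\varphi(\sigma\,\cdot\,\sigma^{-1})\Phi .
\end{equation}
So an $\F_r$-point is a representation $\rho$ with $\rho(\sigma)=\Phi$, geometric image $G$, and inertia generators in $c^*$ at the roots of $f$. These representations are the fibers of a $G\langle\Phi\rangle$-local system on the universal punctured line over $\Hur$.

We have $\Phi^{-1}u(b)^r\Phi=u(b)$. So \eqref{eq:frob} permutes the roots while preserving the $G$-classes of their inertia generators. At an $\F_r$-point with $f$ irreducible, all $n$ of these classes therefore coincide.

\begin{lemma}\label{lem:components}
Let $n\geq n_0$. Among the geometric components of $\Hur$ on which the $n$ inertia classes coincide and $\varphi(\tau)\in U$, exactly $2^s\#R$ are defined over $\F_r$.
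\end{lemma}

\begin{proof}
Fix one of the $2^s$ classes. Since $\#\tilde G$ is prime to $r$, each $\varphi$ has a unique lift $\tilde\varphi$ to $\tilde G$ that sends the inertia generators at the roots of $f$ into $\{\hat v:v\in c^*\}$. By \eqref{eq:CP}, the components in question are indexed by $z=\tilde\varphi(\tau)\in\tilde U=D\times U$. By uniqueness of the lift, \eqref{eq:frob} sends $z$ to $\Phi^{-1}(z)^r$. This is the identity on $U$. If it fixes $z\in D$, then $\Phi^2(z)=z^{r^2}$. But $\Phi^2=r\diag(r,r^{-1})$ acts on $G$ by an inner automorphism, and so acts trivially on $D$. As $r^2-1$ is prime to $\#D$, we get $z=1$.
\end{proof}

Put $e=\deg\q$. Let $\mathcal N$ be the set of $\F_r$-points of these components for which $f$ is irreducible, and let $\nu_n$ be the number of primes of degree $n$. The centralizer of $\Phi$ is the diagonal torus, and that of $G$ consists of scalars. By Proposition \ref{prop:bijection}, each pair $(\p,\pi)$ with $\pi\in\Sur^*(\T,R)$ thus comes from exactly $\#R^\times$ elements of $\mathcal N$.

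Let $\xi$ be an irreducible representation of $G\langle\Phi\rangle$ that is either trivial or has no $G$-invariants. For $x\in\F_{r^e}$ of degree $e$, put
\[
\Delta(x)=\sum_{\rho\in\mathcal N}\tr\xi(\rho(\Frob_x))-\mathbf 1_{\xi=1}\,2^s\#R\,\nu_n .
\]
The element $\rho(\Frob_x)$ lies in the coset $G\Phi^e=\{g:\det g=|\q|\}$, on which the remaining irreducible characters are constant. Expanding the indicator function of $\tr g=a$ in characters, we see that Theorem \ref{thm:moments} follows from the bound
\begin{equation}\label{eq:goal}
\Delta(\theta)=O_R(\nu_nr^{-\varepsilon n})
\end{equation}
for a root $\theta$ of $\q$.

Admissibility is preserved by translations of $t$, so $\Delta(x+x_0)=\Delta(x)$ for $x_0\in\F_r$. In particular we may assume $\theta\ne0$. Orthogonality of the characters $\psi$ of $\F_{r^e}^\times$ gives
\begin{equation}\label{eq:pin}
r\Delta(\theta)=\frac1{r^e-1}\sum_\psi\psi(\theta)^{-1}\sum_{x_0,x}\psi(x-x_0)\Delta(x).
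\end{equation}
Here $x_0\in\F_r$, and $x\neq x_0$ has degree $e$. Give $\cC$ the $\F_r$-structure in which Frobenius permutes $x_1,\dots,x_e$ cyclically. Its rational points are the tuples $(f,x_0,x,x^r,\dots,x^{r^{e-1}})$ in $\cC$ with $f$ and $x_0$ defined over $\F_r$ and $x\in\F_{r^e}$. We write the inner sum in \eqref{eq:pin} as a sum over these points, using three kinds of trace functions.

First, $\psi(x-x_0)$ is the trace function of a sheaf $\cL_\psi$, coming from the Lang torsor of the torus $\mathrm{Res}_{\F_{r^e}/\F_r}\mathbb G_m$. Geometrically it is a Kummer system of order dividing $r^e-1$.

Second, for $g\in S_n$, differentiating $\det(1-zg\mid\Perm)$ at $z=1$ gives
\[
\mathbf 1_{g\text{ is an $n$-cycle}}=\frac1n\sum_{i=1}^n(-1)^{i-1}i\,\tr\left(g\mid{\textstyle\bigwedge^i}\Perm\right).
\]
This detects the irreducible $f$. Such $f$ never vanish at the $x_k$, since $n>e$.

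Third, let $Z$ be one of the rational components in Lemma \ref{lem:components}. On $Z\times_{\Conf_n}\cC$, take the tensor product of the pullbacks along $x_1,\dots,x_e$ of the sheaf attached to $\xi$. Frobenius permutes the factors cyclically, so the trace function is $\tr\xi(\rho(\Frob_x))$. Let $\cK_\xi$ be the pushforward to $\cC$, with the constant summand removed if $\xi=1$. By our assumption on $\xi$, it is geometrically a direct summand of $(\dim\xi)^e$ copies of $\cK$.

The inner sum in \eqref{eq:pin} is therefore a linear combination, with coefficients of size at most $1$, of the $2^s\#R\cdot n$ complete sums over $\cC(\F_r)$ attached to the sheaves $\cK_\xi\otimes\bigwedge^i\Perm\otimes\cL_\psi$. These sheaves have weight zero. Put $d=\dim\cC=n+e+1$. By Proposition \ref{prop:vanish} and Poincar\'e duality, their groups $H_c^{2d-j}$ vanish for $j\le\alpha n$.

It remains to bound the other groups. The space $\Conf_d(\C)$ has the homotopy type of a complex with at most $2^d$ cells, and $\cC$ covers it with degree at most $d^{e+1}$. Also $\cK$ has rank less than $(\#G)^{n+e}$. Since $e\le\sqrt n$, the sum of all Betti numbers of all these sheaves is at most $C_1^n$, where $C_1$ depends only on $R$. The trace formula and Deligne's bound \cite{Del} now give
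\[|\Delta(\theta)|\le C_1^n\,r^{n+\sqrt n-\alpha n/2}.\]
As $\nu_n\ge r^n/2n$, this proves \eqref{eq:goal} with $\varepsilon=\alpha/4$, once $r$ and $n$ are large in terms of $R$. \qed

\section{Computing the distribution}

We now prove Theorems \ref{thm:law} and \ref{thm:cyclic}. Limits are taken along \eqref{eq:limit}, and all finite rings have residue characteristics in $S$. Let $A$ be the product of the rings $\T_\m/(L_\q)$ over the non-Eisenstein $\m$ above $S$. By Proposition \ref{prop:free}, its additive group is a direct summand of $J_{\p,\q}$. Put $w(\lambda)=2\lambda^2/(\lambda-1)^2$.

Let $R=\prod_{i=1}^s R_i$, where $R_i$ is local with residue field of size $\lambda_i$. Since $|\q|-1$ is a unit, the matrices with determinant $|\q|$ and trace $|\q|+1$ are the conjugates of $\diag(|\q|,1)$. There are $\#\SL_2(R)/\#R^\times$ of them. The hypotheses of Theorem \ref{thm:moments} eventually hold, so
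\begin{equation}\label{eq:moment}
\E\,\#\Sur(A,R)\longrightarrow\frac{2^s\#R}{(\#R^\times)^2}=\prod_{i=1}^s\frac{w(\lambda_i)}{\#R_i}.
\end{equation}

Now let $R$ be local, with residue field $k$ of size $\lambda$. Put $\Lambda_N=W(k)[[x_1,\dots,x_N]]$. The kernel of any surjection $\Lambda_N\to R$ is minimally generated by $N+\delta$ elements, where $\delta=\delta(R)\ge1$ depends only on $R$. By definition, $R$ is a complete intersection exactly when $\delta=1$.

Let $\mathcal E_j(R)$ be the finite set of isomorphism classes over $R$ of surjections $R'\to R$, with $R'$ local, whose kernel is killed by the maximal ideal and has dimension $j$. If $\pi$ is a surjection from a Noetherian local ring $(B,\m_B)$ onto $R$, put $b(\pi)=\dim_k(\ker\pi/\m_B\ker\pi)$. Counting the subspaces of codimension $j$ gives
\begin{equation}\label{eq:gauss}
\gb{b(\pi)}{j}_\lambda=\sum_{R'\in\mathcal E_j(R)}\frac{\#\{\text{surjections }B\to R'\text{ lifting }\pi\}}{\#\Aut(R'/R)},
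\end{equation}
where the left side is a Gaussian binomial coefficient.

\begin{lemma}\label{lem:ext}
We have $\sum_{R'\in\mathcal E_j(R)}1/\#\Aut(R'/R)=\lambda^{j\delta}/\#\GL_j(k)$.
\end{lemma}

\begin{proof}
Fix a presentation of $R$, and add variables that map to $0$, to obtain $\pi\colon\Lambda_N\to R$. It has $\lambda^{jN}$ lifts to each $R'$. As $N\to\infty$, the proportion that are surjective tends to $1$, since the images of the added variables are independent and uniform in $\ker(R'\to R)$. Now divide \eqref{eq:gauss} by $\lambda^{jN}$, use $b(\pi)=N+\delta$, and let $N\to\infty$.
\end{proof}

\begin{proposition}\label{prop:factorial}
Let $R_1,\dots,R_s$ be finite local rings, with repetitions allowed. The expected number of $s$-tuples $(A_i)$ of distinct local factors of $A$ with $A_i\simeq R_i$ tends to $\prod_i\mu(R_i)$.
\end{proposition}

\begin{proof}
A surjection $\pi\colon A\to\prod R_i$ consists of distinct local factors $A_i$ and surjections $\pi_i\colon A_i\to R_i$. The map $\pi_i$ is an isomorphism exactly when $b(\pi_i)=0$. Put $\beta_j(b)=\lambda^{j(j-1)/2}\gb bj_\lambda$, using the appropriate $\lambda$ for each $i$. By \eqref{eq:moment}, \eqref{eq:gauss} and Lemma \ref{lem:ext},
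\begin{equation}\label{eq:mixed}
\E\sum_\pi\prod_i\beta_{j_i}(b(\pi_i))\longrightarrow
\prod_i\frac{w(\lambda_i)}{\#R_i}\cdot\frac{\lambda_i^{j_i(\delta(R_i)-1)}}{(\lambda_i-1)(\lambda_i^2-1)\cdots(\lambda_i^{j_i}-1)}.
\end{equation}
For $b\ge1$ we have $\sum_{j\le m}(-1)^j\beta_j(b)=(-1)^m\lambda^{m(m+1)/2}\gb{b-1}m_\lambda$. So for every $b\ge0$, this partial sum differs from $\mathbf 1_{b=0}$ by at most $\beta_{m+1}(b)$. Replacing each indicator in $\prod_i\mathbf 1_{b(\pi_i)=0}$ by the partial sum thus causes an error of at most $\prod_i(1+\beta_{m+1}(b(\pi_i)))-1$. By \eqref{eq:mixed}, the expected sum of these errors over $\pi$ has a limit, which tends to $0$ as $m\to\infty$. We may therefore sum \eqref{eq:mixed} with alternating signs. Euler's identity gives
\[
\sum_{j\ge0}\frac{(-1)^j\lambda^{j(\delta-1)}}{(\lambda-1)\cdots(\lambda^j-1)}=\prod_{j\ge1}(1-\lambda^{\delta-1-j}),
\]
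which is $\eta(\lambda)$ if $\delta=1$ and is $0$ if $\delta>1$. Dividing by $\prod_i\#\Aut(R_i)$ finishes the proof.
\end{proof}

The next lemma shows that no mass escapes to large rings with a given residue field.

\begin{lemma}\label{lem:mass}
Let $k$ have $\lambda=\ell^d$ elements. The sum of $\mu(R)$ over the finite local rings with residue field $k$ is $w(\lambda)/(d\lambda)$.
\end{lemma}

\begin{proof}
Divide $\Lambda_N$ by $N+1$ independent Haar-random elements of its maximal ideal. A non-maximal prime ideal has measure zero, so each element almost surely lowers the dimension by one. The quotient is thus almost surely a finite complete intersection.

Let $R$ be such a ring, with maximal ideal $\m$. There are $d(\#\m)^N$ homomorphisms $\Lambda_N\to R$, and the proportion that are surjective tends to $1$ as $N\to\infty$. Each kernel arises from $\#\Aut(R)$ surjections. The random elements generate a given kernel with probability $(\#\m)^{-N-1}\prod_{i=1}^{N+1}(1-\lambda^{-i})$. So the probability of obtaining $R$ is at most $a(R)=d/(\#\m\,\#\Aut R)$, and it tends to $\eta(\lambda)a(R)$. Fatou's lemma gives $\sum a(R)<\infty$, and dominated convergence then gives $\eta(\lambda)\sum a(R)=1$. Now substitute $\#\m=\#R/\lambda$.
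\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Proposition \ref{prop:factorial} says that the joint factorial moments of the $N_R$ converge to those of independent Poisson variables with means $\mu(R)$. This proves the first assertion.

By \eqref{eq:moment}, the expected number of local factors of $A$ with residue field of size $\lambda=\ell^d$ tends to $w(\lambda)/(d\lambda)$. Restrict to rings with residue field of size at most $y$, and let $\mathcal F$ be a finite set of their isomorphism classes. By Lemma \ref{lem:mass}, the expected number of factors outside $\mathcal F$ tends to $\sum_{R\notin\mathcal F}\mu(R)$. This is arbitrarily small for large $\mathcal F$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
By Lemma \ref{lem:mass}, the total mass of $\mu$ in residue characteristic $\ell$ is
\[
\sum_{d\ge1}\frac{2\ell^d}{d(\ell^d-1)^2}=2\sum_{d,j\ge1}\frac{j\,\ell^{-jd}}{d}=-\log\kappa_\ell .
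\]
So the Poisson process has no ring above $\ell$ with probability $\kappa_\ell$. The additive group of the product of its rings above $\ell$ is nontrivial and cyclic exactly when there is one such ring and it is some $\Z/\ell^j$. These rings have total mass $w(\ell)\eta(\ell)/(\ell-1)$. Direct summands inherit triviality and cyclicity, so both upper bounds follow from Theorem \ref{thm:law} as $y\to\infty$.

Next, $\#J_{\p,\q}[\ell]$ is at least the product of the sizes of the residue fields of $A$ above $\ell$. A Poisson variable $N$ of mean $z$ has $\E\lambda^N=\exp((\lambda-1)z)$. By Fatou's lemma, for every $y$,
\[
\liminf\E\,\#J_{\p,\q}[\ell]\ge\exp\Bigg(\sum_{\ell^d\le y}\frac{2\ell^d}{d(\ell^d-1)}\Bigg),
\]
and the right side is unbounded. The last assertion holds because $\mu(\Z/\ell^j)>0$ for all $j\geq1$.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}

Let $V$ be the $\F_2$-vector space on the supersingular $j$-invariants in characteristic $p$, and let $\iota$ be the involution $E\mapsto E^{(p)}$. It commutes with the Laplacian $L_q$. The quotient $\bar V=V^\iota/(1+\iota)V$ has a basis consisting of the supersingular invariants in $\F_p$, and there are $h/2$ of these \cite{DG}. The corank of $L_q$ on $\bar V$ is at most its corank on $V^\iota$, and hence at most its corank on $V$. The last number is one more than the $2$-rank of $J_{p,q}$.

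Let $E/\F_p$ be supersingular, with Frobenius $\phi$. Since $\phi^2=-p$, it acts as an involution on the subgroups $C\subset E$ of order $q$. We have $E/\phi C\simeq(E/C)^{(p)}$, so
\[T_qE=\sum_{\phi C=C}E/C\qquad\text{in }\bar V.\]
If $q$ is inert in $\Q(\sqrt{-p})$, then $q$ is odd and no $C$ is fixed. Thus $L_q$ vanishes on $\bar V$.

If $q=2$, then $\phi$ acts nontrivially on $E[2]$, since $(\phi-1)/2$ has nonintegral norm $(p+1)/4$. Exactly one $C$ is fixed. The dual of $E\to E/C$ is also defined over $\F_p$, so $T_2^2=1$ on $\bar V$. Hence $L_2^2=0$ there, and $L_2$ has corank at least $h/4$.

For fixed $q$, one of these cases applies to a set of relative density at least $1/2$ among the primes $p\equiv1\pmod{12}$. By Siegel's theorem $h\to\infty$, so the $2$-rank tends to infinity along that set. \qed

\section{Examples}

Take $\ell=5$, $\q=t$, $r\equiv\pm2\pmod5$ and $n\equiv2\pmod4$. Then $5$ does not divide the number of vertices, so there is no Eisenstein component. The smallest rings have intensities
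\[
\mu(\F_5)\approx.4752,\qquad\mu(\Z/25)\approx.0950,\qquad\mu(\F_5[x]/x^2)\approx.0238,\qquad\mu(\F_{25})\approx.0416 .
\]
The group $(\Z/5)^2$ arises in three ways: from two components $\F_5$, from $\F_5[x]/x^2$, or from $\F_{25}$. As $y\to\infty$, its probability under the law of Theorem \ref{thm:law} thus tends to
\[\kappa_5\left(\tfrac12\mu(\F_5)^2+\mu(\F_5[x]/x^2)+\mu(\F_{25})\right).\]
The table compares this limiting law with the one for random regular graphs.
\[
\begin{array}{|l|c|c|c|c|}
\hline
&0&\Z/5&\Z/25&(\Z/5)^2\\ \hline
\text{Theorem \ref{thm:law}, as }y\to\infty&.509&.242&.048&.091\\ \hline
\text{Random regular graphs}&.793&.159&.032&.007\\ \hline
\end{array}
\]

\end{document}
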